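\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\irr}{\partial_{\mathrm{irr}}Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the quasi-continuity of exit times for $G$-SDEs\\ in arbitrary open sets}
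\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We characterize the open sets from which a $G$-SDE, non-degenerate on the boundary, has a quasi-continuous exit time. The condition is that a Wiener series diverges at the exit point, quasi-surely. It holds for all domains with the exterior cone property and all simply connected planar domains. For an everywhere non-degenerate equation, it holds for every open set if and only if the volatility uncertainty is a scalar factor. In bounded sets, quasi-continuity is shown to be equivalent to the unique solvability of a fully nonlinear Dirichlet problem.

\section{Introduction}
Peng's $G$-expectation \cite{Peng} is the upper expectation of a weakly compact, in general non-dominated, family of measures. Its natural domain consists of quasi-continuous random variables (Denis, Hu and Peng \cite{DHP}). Lusin's theorem is not available for such a family, so before stopping a process one has to know whether the stopping time is quasi-continuous.

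Song \cite{Song} answered this question for level hitting times of one-dimensional $G$-martingales. Liu, Peng and Wang \cite{LPW} considered the equation
\begin{equation}\label{SDE}
dX^x_t=b(X^x_t)dt+\sum_{i,j=1}^dh_{ij}(X^x_t)d\langle B^i,B^j\rangle_t+\sigma(X^x_t)dB_t,\qquad X_0^x=x\in\R^n,
\end{equation}
driven by a generalized $G$-Brownian motion, and the exit time $\tau^x_Q=\inf\{t\ge0:X^x_t\notin Q\}$. They proved quasi-continuity when $Q$ is a bounded open set with the exterior ball condition and the equation is non-degenerate on $\oQ$. Liu \cite{Liu} extended this to unbounded sets and to semimartingales that are non-degenerate only at the boundary, still under the exterior ball condition. As far as we know, this is the best result to date. These works give sufficient conditions, and they all pass through the identity $\tau_Q=\tau_{\oQ}$, which already fails for a slit disc.

Here we give a condition that is necessary and sufficient. Let $Q$ be any open set and let \eqref{SDE} be non-degenerate on $\partial Q$. Let $\kappa(z,r)$ be the smallest probability, over all models and all starting points within distance $r$ of $z$, of hitting the part of $Q^c$ within distance $r$ of $z$ before moving farther than $2r$ from $z$. Theorem \ref{main} states that, for $x\in Q$,
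\[
\tau^x_Q\text{ is quasi-continuous}\iff\sum_{k\ge1}\kappa(X^x_{\tau^x_Q},2^{-k})=\infty\ \text{ quasi-surely on }\{\tau^x_Q<\infty\}.
\]
The condition holds if $Q^c$ has positive upper density at every boundary point, and for every simply connected planar domain (Corollary \ref{geom}). A density condition can also replace the exterior ball in the semimartingale theorem of \cite{Liu} (Proposition \ref{semi}).

For classical Brownian motion the condition is always satisfied, by Kellogg's theorem that the irregular boundary points form a polar set. Theorem \ref{dichotomy} shows exactly when this survives. For an everywhere non-degenerate equation, the exit times from all open sets are quasi-continuous if and only if, at each point, the possible diffusion matrices are proportional to one another. We also show that quasi-continuity is equivalent to the unique solvability of the Dirichlet problem with data prescribed at the regular points (Theorem \ref{pde}). This extends the representation formula of \cite{LPW}, and that of Pozza \cite{Pozza} for Pucci's operator under an exterior cone condition.

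We take from \cite{Song,LPW} the use of weak compactness and of the image space, and from Hu, Ji and Liu \cite{HJL} the strong Markov property. Krylov's estimate was used to study quasi-continuity by Hu, Wang and Zheng \cite{HWZ}. The quantity $\kappa$ is a probabilistic analogue of the capacity of Lee and Lee \cite{LL}. They proved a sufficient Wiener condition for homogeneous equations $F(D^2u)=0$, and a necessary one when $F$ is concave with scaling exponent less than $1$. Our Wiener test (Theorem \ref{wiener}) has no restriction on that exponent.

Section 2 collects the known results that we use. Section 3 treats regular boundary points, Section 4 exit times, and Section 5 the Dirichlet problem. The Appendix constructs the counterexample needed in Theorem \ref{dichotomy}.

\section{Preliminaries}
We write $U(z,r)$ and $\oU(z,r)$ for open and closed balls, $|A|$ for Lebesgue measure, and $w^*$ for the upper semi-continuous envelope of $w$. Upper and lower semi-continuity are abbreviated to u.s.c.\ and l.s.c. The constant $C$ may change from line to line.

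Let $\Omega_k=C([0,\infty);\R^k)$, with locally uniform convergence. For a weakly compact family $\mathcal R$ of probabilities on $\Omega_k$, let $L^1_C(\Omega_k,\mathcal R)$ be the completion of $C_b(\Omega_k)$ under $\sup_{R\in\mathcal R}E_R|\cdot|$. By \cite{DHP}, a bounded Borel function lies in this space if and only if it has a quasi-continuous version. This means a version that is continuous on closed sets $F$ with $\sup_RR(F^c)$ arbitrarily small. For $\xi\in L^1_C(\Omega_k,\mathcal R)$, the map $R\mapsto E_R[\xi]$ is continuous on $\mathcal R$, being a uniform limit of continuous maps.

Fix a compact set $\Theta\subset\R^{d\times d}\times\R^d$ and put $G(A,p)=\max_{(\gamma,\mu)\in\Theta}\{\frac12\langle A,\gamma\gamma^T\rangle+\langle p,\mu\rangle\}$. Let $\mathcal P$ be the weak closure of the set of laws of $\int_0^\cdot\gamma_sdW_s+\int_0^\cdot\mu_sds$, where $W$ is a Brownian motion and $(\gamma,\mu)$ is adapted to $W$ and $\Theta$-valued. This family is weakly compact. Set $\E=\sup_{P\in\mathcal P}E_P$, $c=\sup_{P\in\mathcal P}P$ and $L^1_C(\Omega_d)=L^1_C(\Omega_d,\mathcal P)$. ``Quasi-surely'' (q.s.) means outside a set of capacity $c$ zero. The canonical process $B$ is the generalized $G$-Brownian motion.

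The coefficients $b$, $h_{ij}=h_{ji}$ and $\sigma$ in \eqref{SDE} are Lipschitz. For $\theta=(\gamma,\mu)\in\Theta$ put
\begin{gather*}
a_\theta=\sigma\gamma\gamma^T\sigma^T,\qquad b_\theta=b+\sum_{i,j}(\gamma\gamma^T)_{ij}h_{ij}+\sigma\mu,\\
L^\theta\phi=\tfrac12\langle a_\theta,D^2\phi\rangle+\langle b_\theta,D\phi\rangle,\qquad \mathcal L\phi=\max_{\theta\in\Theta}L^\theta\phi.
\end{gather*}
Thus $\mathcal L$ is the operator of \cite[Theorem 5.5]{LPW}. For $D\subset\R^n$ and $\omega\in\Omega_n$, let $\tau_D(\omega)=\inf\{t\ge0:\omega_t\notin D\}$ and $\tau^x_D=\tau_D(X^x)$. The function $\tau_D$ is l.s.c.\ if $D$ is open and u.s.c.\ if $D$ is closed. For compact $K\subset\R^n$, let $\mathcal P^K=\{P\circ(X^x)^{-1}:x\in K,\ P\in\mathcal P\}$.

The following facts require no ellipticity.

\begin{proposition}[\cite{LPW}]\label{facts}\
\begin{itemize}
\item[(1)] Under each $P\in\mathcal P$, $X^x$ is an It\^o process. Its drift is bounded by $C(1+|X^x_t|)$, with $C$ independent of $P$, and $d\langle X^x\rangle_t/dt$ lies in the convex hull of $\{a_\theta(X^x_t):\theta\in\Theta\}$.
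\item[(2)] If $Y\in C_b(\Omega_n)$, then $Y(X^x)\in L^1_C(\Omega_d)$ and $x\mapsto\E[Y(X^x)]$ is continuous. Each $\mathcal P^K$ is weakly compact.
\item[(3)] If $\rho$ is a bounded optional time and $Y$ is bounded and l.s.c.\ on $\R\times\Omega_n$, then
\begin{equation}\label{markov}
\E[Y(\rho,X^x_{\rho+\cdot})]=\E\big[\E[Y(t,X^y)]_{(t,y)=(\rho,X^x_\rho)}\big].
\end{equation}
\item[(4)] If $\rho$ is a bounded optional time and $\phi\in C_c^\infty(\R^n)$, then
\begin{equation}\label{dynkin}
\E\Big[\phi(X^x_\rho)-\int_0^\rho\mathcal L\phi(X^x_s)ds\Big]=\phi(x).
\end{equation}
\end{itemize}
\end{proposition}

In \cite{LPW}, (1) follows from Theorem 3.6 and (2) is Lemmas 4.7--4.9. Part (3) is Theorem 3.14, which goes back to \cite{HJL}, applied to the $G$-SDE solved by $(t,X^x_t)$. For (4), the process $N_t=\phi(X^x_t)-\phi(x)-\int_0^t\mathcal L\phi(X_s^x)ds$ is a $G$-martingale by Proposition 3.12 and Theorem 3.13. By Lemma 3.5 it is a supermartingale under each $P$. Hence $0=\E[N_T]\le\E[N_\rho]\le0$ if $\rho\le T$.

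By (1), for $y$ in a bounded set, $t\le T$ and $r>0$,
\begin{equation}\label{small}
c\big(\sup_{s\le t}|X^y_s-y|\ge r\big)\le C_Tt/r^2.
\end{equation}

We say that \eqref{SDE} is \emph{non-degenerate} at $y$ if $a_\theta(y)$ is positive definite for all $\theta\in\Theta$. For $\Lambda\ge1$, consider the bounds
\begin{equation}\label{bounds}
\Lambda^{-1}I\le a\le\Lambda I,\qquad|\beta|\le\Lambda,
\end{equation}
and let $\mathcal M\phi$ be the maximum of $\frac12\langle a,D^2\phi\rangle+\langle\beta,D\phi\rangle$ over such $(a,\beta)$. An It\^o process satisfies \eqref{bounds} if its diffusion matrix and drift do. If the equation is non-degenerate on a compact set, there are $\Lambda$ and an open neighbourhood of that set on which $\mathcal L\le\mathcal M$, and in which every $X^x$ satisfies \eqref{bounds} under every $P$. We call it an \emph{elliptic neighbourhood}.

For an open set $V$ and $\ell\ge0$, let $\mathcal S(\ell,V)$ be the class of bounded functions that are increasing pointwise limits of bounded u.s.c.\ viscosity solutions of $\mathcal Mw\ge-\ell$ in $V$. Write $\|g\|_{\varepsilon,D}=(|D|^{-1}\int_D|g|^\varepsilon)^{1/\varepsilon}$.

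\begin{theorem}[Krylov--Safonov, Krylov]\label{KS}
There are $\varepsilon,C>0$, depending only on $n$ and $\Lambda$, such that the following hold for $r\le1$.
\begin{itemize}
\item[(1)] If $w\in\mathcal S(\ell,U(z,2r))$ and $w\le M$ in $U(z,2r)$, then
\[\|M-w\|_{\varepsilon,U(z,r)}\le C\big(M-\sup\nolimits_{\oU(z,r)}w+\ell r^2\big).\]
\item[(2)] If $0\le w\in\mathcal S(0,U(z,2r))$, then $\sup_{U(z,r)}w\le C\|w\|_{\varepsilon,U(z,2r)}$.
\item[(3)] Let $Z$ be an It\^o process, $\rho_1$ a stopping time and $\rho_2=\inf\{t\ge\rho_1:|Z_t-Z_{\rho_1}|\ge r\}$. If $Z$ satisfies \eqref{bounds} on $[\rho_1,\rho_2]$, then for each Borel set $F$, on $\{\rho_1<\infty\}$,
\[E\Big[\int_{\rho_1}^{\rho_2}\one_F(Z_t)dt\,\Big|\,\mathcal F_{\rho_1}\Big]\le Cr\,|F\cap U(Z_{\rho_1},r)|^{1/n}.\]
\end{itemize}
\end{theorem}

For continuous $w$, (1) and (2) are the weak Harnack inequality and the local maximum principle. See \cite[Theorem 4.8]{CC}, and \cite{Tru,KS1,KS2} for the gradient term. They extend to u.s.c.\ $w$ through its sup-convolutions, which satisfy the same differential inequality in $U(z,3r/2)$ and decrease to $w$. They then extend to $\mathcal S$ by monotone convergence. Part (3) is the estimate of \cite[Section 2.2]{Kry}, after conditioning and scaling.

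\section{Regular boundary points for $G$-SDEs}
From now on $Q\ne\R^n$ is an open set, and $Q_r=\{y:\dist(y,Q^c)>r\}$. Note that $\tau_{Q_r}\uparrow\tau_Q$ on $\Omega_n$ as $r\downarrow0$. The functions
\[
Y_{k,T}(\omega)=\int_0^T1\wedge\big(k\min_{s\le t}\dist(\omega_s,Q^c)\big)dt
\]
belong to $C_b(\Omega_n)$, increase with $k$, and satisfy
\begin{equation}\label{sandwich}
\tau_{Q_{1/k}}\wedge T\le Y_{k,T}\le\tau_Q\wedge T.
\end{equation}
Consequently
\[v(y):=\E[\tau^y_Q\wedge1]\]
is the increasing limit of the continuous functions $v_k(y)=\E[Y_{k,1}(X^y)]$. It is l.s.c.\ on $\R^n$ and vanishes on $Q^c$.

\begin{definition}
A point $z\in\partial Q$ is regular if $v^*(z)=0$. The set of the remaining boundary points is denoted by $\irr$. For $z\in\partial Q$ and $r>0$, we set
\[
\kappa(z,r)=\inf_{y\in\oU(z,r)}\ \inf_{P\in\mathcal P}P\big(X^y\text{ hits }Q^c\cap\oU(z,r)\text{ before leaving }\oU(z,2r)\big).
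\]
\end{definition}

For Brownian motion in dimension $n\ge3$, $\kappa(z,r)$ is comparable to $r^{2-n}$ times the Newtonian capacity of $Q^c\cap\oU(z,r)$. In that case the next theorem is the classical Wiener test.

\begin{theorem}\label{wiener}
Let \eqref{SDE} be non-degenerate at $z\in\partial Q$. Then $z$ is regular if and only if $\sum_{k\ge1}\kappa(z,2^{-k})=\infty$.
\end{theorem}

We begin with two lemmas. The second will be needed in Section 4.

\begin{lemma}\label{submean}
Let $V$ be an open set on which $\mathcal L\le\mathcal M$, and let $w$ be bounded and u.s.c. Suppose that
\[w(y)\le\ell t+\E[w(X^y_{t\wedge\tau^y_D})]\]
for all $t>0$ and all balls $D=U(y,r)$ with $\overline D\subset V$. Then $\mathcal Mw\ge-\ell$ in $V$ in the viscosity sense.
\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(\R^n)$ touch $w$ from above, locally, at $y\in V$. If $\mathcal L\phi(y)<-\ell$, choose $\ell'>\ell$ and $D$ such that $\phi\ge w$ and $\mathcal L\phi\le-\ell'$ on $\overline D$. By the hypothesis and \eqref{dynkin},
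\[
0\le\ell t+\E[\phi(X^y_{t\wedge\tau^y_D})]-\phi(y)\le\ell t-\ell'\inf_{P}E_P[t\wedge\tau^y_D]\le t\big(\ell-\ell'+\ell'c(\tau^y_D\le t)\big).
\]
For small $t$ this contradicts \eqref{small}. Hence $\mathcal M\phi(y)\ge\mathcal L\phi(y)\ge-\ell$.
\end{proof}

\begin{lemma}\label{density}
If $w\in\mathcal S(\ell,V)$, $z\in V$ and $\delta<w^*(z)$, then
\[\lim_{r\to0}r^{-n}|\{w\le\delta\}\cap U(z,r)|=0.\]
This applies to $w=v$ at each point where \eqref{SDE} is non-degenerate.
\end{lemma}
\begin{proof}
Apply Theorem \ref{KS}(1) with $M=\sup_{U(z,2r)}w$. Both $M$ and $\sup_{\oU(z,r)}w$ tend to $w^*(z)$, so $\|M-w\|_{\varepsilon,U(z,r)}\to0$. Since $M-w\ge w^*(z)-\delta$ on $\{w\le\delta\}$, the first claim follows.

Next, $Y_{k,1}(\omega)\le s+Y_{k,1}(\omega_{s+\cdot})$ for all $s\ge0$. By \eqref{markov}, each $v_k$ satisfies the hypothesis of Lemma \ref{submean} with $\ell=1$. Thus $v\in\mathcal S(1,V)$ for every elliptic neighbourhood $V$.
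\end{proof}

\begin{proof}[The proof of Theorem \ref{wiener}]
Write $U_r=U(z,r)$, $E_r=Q^c\cap\oU_r$ and $\kappa(r)=\kappa(z,r)$. Only small $r$ matter, so we assume that $\oU_{2r}$ lies in an elliptic neighbourhood of $z$. For small $r$, It\^o's formula for $|X^y-z|^2$ gives $\E[\tau^y_{\oU_{2r}}]\le Cr^2$. Define
\[
O_r=\{\omega:\text{for some }t,\ \omega_t\notin\oU_{2r}\text{ and }\omega([0,t])\cap E_r=\emptyset\},\qquad w_r(y)=c(X^y\in O_r).
\]
The set $O_r$ is open, and $\kappa(r)=1-\sup_{\oU_r}w_r$.

{\it 1 Divergence implies regularity.} Let $m(r)=\sup_{\oU_r}v$. For $y\in\oU_r$ take $\rho=\tau^y_Q\wedge\tau^y_{\oU_{2r}}\wedge r$. By \eqref{markov},
\[
v(y)\le r+\E[v(X^y_\rho)]\le r+m(2r)\,c(\rho<\tau^y_Q)\le r+m(2r)\big(w_r(y)+c(\tau^y_{\oU_{2r}}>r)\big).
\]
Hence $m(r)\le(1-\kappa(r))m(2r)+Cr$, and so
\[v^*(z)\kappa(r)\le m(2r)-m(r)+Cr.\]
The right side is summable along $r=2^{-k}$. If the series diverges, then $v^*(z)=0$.

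{\it 2 Comparison of consecutive scales.} The functions
\[
Z_{r,k}(\omega)=\sup_{t\ge0}e^{-t/k}\min\big\{1,\ k\dist(\omega_t,\oU_{2r}),\ k\min_{s\le t}\dist(\omega_s,E_r)\big\}
\]
belong to $C_b(\Omega_n)$ and increase to $\one_{O_r}$. So $w_{r,k}(y)=\E[Z_{r,k}(X^y)]$ is continuous, vanishes on $E_r$, and increases to $w_r$. If $\omega([0,s])\subset\oU_{2r}$, then $Z_{r,k}(\omega)\le Z_{r,k}(\omega_{s+\cdot})$. Therefore \eqref{markov} gives
\begin{equation}\label{sub}
w_{r,k}(y)\le\E[w_{r,k}(X^y_\rho)]\quad\text{for }y\in U_{2r}\text{ and bounded optional }\rho\le\tau^y_{U_{2r}}.
\end{equation}
By Lemma \ref{submean}, $w_r\in\mathcal S(0,U_{2r})$. Theorem \ref{KS}(1) then yields
\begin{equation}\label{Leps}
\|1-w_r\|_{\varepsilon,U_{r/2}}\le C\|1-w_r\|_{\varepsilon,U_r}\le C\kappa(r).
\end{equation}

Now consider $g_k=(w_{r/2,k}-w_r)^+$, which is u.s.c.\ and vanishes on $E_{r/2}$. Let $D$ be an open ball with centre $y$ and closure in $U_{r/2}$. Put $\rho=t\wedge\tau^y_D$ and $\rho'=\rho\wedge\tau^y_Q$. Before $\rho'$ the path stays in $Q\cap D$, so $X^y\in O_r$ if and only if $X^y_{\rho'+\cdot}\in O_r$. Hence $w_r(y)=\E[w_r(X^y_{\rho'})]$ by \eqref{markov}. Using \eqref{sub} at scale $r/2$ and sublinearity, we obtain
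\[g_k(y)\le\E[g_k(X^y_{\rho'})]\le\E[g_k(X^y_\rho)].\]
The last inequality holds because $g_k\ge0$, and $X^y_{\rho'}\in E_{r/2}$ when $\rho'<\rho$. By Lemma \ref{submean}, $(w_{r/2}-w_r)^+\in\mathcal S(0,U_{r/2})$. This function is at most $1-w_r$, so Theorem \ref{KS}(2) and \eqref{Leps} give
\begin{equation}\label{step}
w_{r/2}-w_r\le C\kappa(r)\quad\text{on }U_{r/4}.
\end{equation}

{\it 3 Convergence implies irregularity.} Put $r_k=2^{-k}$. By \eqref{Leps}, there is $y_N\in U_{r_N/2}$ with $1-w_{r_N}(y_N)\le C\kappa(r_N)$. Adding \eqref{step} for $r=r_j,\dots,r_{N-1}$, we get
\[1-w_{r_j}(y_N)\le C\sum_{k=j}^N\kappa(r_k).\]
If the series converges, fix $j$ so that the right side is at most $1/2$ for all $N>j$. By \eqref{small}, there is $t\in(0,1)$ with $c(\tau^{y_N}_{U_{r_j}}\le t)\le1/4$ for all $N>j$. On $O_{r_j}$ we have $\tau_Q\ge\tau_{U_{r_j}}$. Therefore $v(y_N)\ge t/4$. Since $y_N\to z$, the point $z$ is irregular.
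\end{proof}

\section{Exit times from arbitrary open sets}
Since $\tau^x_Q$ may be infinite, we call it \emph{quasi-continuous} if $\tau^x_Q\wedge T\in L^1_C(\Omega_d)$ for all $T>0$. When $\E[(\tau^x_Q)^2]<\infty$, as in the setting of \cite{LPW}, this is the same as $\tau^x_Q\in L^1_C(\Omega_d)$. Our main result is the following.

\begin{theorem}\label{main}
Let $Q$ be an open set, let \eqref{SDE} be non-degenerate at each point of $\partial Q$, and let $x\in Q$. The following are equivalent:
\begin{itemize}
\item[(a)] $\tau^x_Q$ is quasi-continuous;
\item[(b)] $c(\tau^x_Q<\infty,\ X^x_{\tau^x_Q}\in\irr)=0$;
\item[(c)] $\sum_{k\ge1}\kappa(X^x_{\tau^x_Q},2^{-k})=\infty$ q.s.\ on $\{\tau^x_Q<\infty\}$.
\end{itemize}
\end{theorem}

Theorem 4.10 of \cite{LPW} is stated on the image space, uniformly in the starting point. That form has a characterization too, and it needs no ellipticity.

\begin{theorem}\label{uniform}
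Let $Q$ be an open set, and allow \eqref{SDE} to be degenerate.
\begin{itemize}
\item[(1)] If (b) holds for every $x$ in a compact set $K\subset\R^n$, then $\tau_Q\wedge T\in L^1_C(\Omega_n,\mathcal P^K)$ for all $T>0$.
\item[(2)] This conclusion holds for all compact $K\subset\R^n$ if and only if $\irr=\emptyset$.
\end{itemize}
\end{theorem}

The proofs use two lemmas.

\begin{lemma}\label{dini}
Let $\mathcal R$ be a weakly compact family on $\Omega_m$. Let $Z:\Omega_m\to\Omega_n$ be a Borel map with $Y(Z)\in L^1_C(\Omega_m,\mathcal R)$ for all $Y\in C_b(\Omega_n)$. For $T>0$, the following are equivalent:
\begin{itemize}
\item[(i)] $\tau_Q(Z)\wedge T\in L^1_C(\Omega_m,\mathcal R)$;
\item[(ii)] $R\mapsto E_R[\tau_Q(Z)\wedge T]$ is u.s.c.\ on $\mathcal R$;
\item[(iii)] $\sup_{R\in\mathcal R}E_R[\tau_Q(Z)\wedge T-\tau_{Q_r}(Z)\wedge T]\to0$ as $r\to0$.
\end{itemize}
In particular, $\tau^x_Q\wedge T\in L^1_C(\Omega_d)$ if and only if $\tau_Q\wedge T\in L^1_C(\Omega_n,\mathcal P^{\{x\}})$.
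\end{lemma}
\begin{proof}
We noted in Section 2 that (i) implies (ii). The function $\tau_{Q_r}\wedge T$ is an increasing limit of elements of $C_b(\Omega_n)$, so $R\mapsto E_R[\tau_{Q_r}(Z)\wedge T]$ is l.s.c. Under (ii), the expectations in (iii) are therefore u.s.c.\ in $R$. They decrease to $0$, and Dini's theorem gives (iii). Under (iii), $Y_{k,T}(Z)\to\tau_Q(Z)\wedge T$ in norm by \eqref{sandwich}, which gives (i). The last claim holds because (iii) involves only the laws of $Z$.
\end{proof}

\begin{lemma}\label{visit}
Put $V_{\delta,r}=\{y:v(y)>\delta,\ \dist(y,Q^c)<r\}$. If $\tau^x_Q$ is quasi-continuous, then for all $\delta,T>0$,
\[\lim_{r\to0}c\big(X^x_t\in V_{\delta,r}\text{ for some }t<\tau^x_Q\wedge T\big)=0.\]
\end{lemma}
\begin{proof}
Let $F\subset V_{\delta,r}$ be compact and $\rho=\tau^x_{F^c}\wedge\tau^x_Q\wedge T$. On $\{\rho<T\}$ we have $\rho\ge\tau^x_{Q_r}$. By \eqref{markov},
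\begin{align*}
\delta\,c(\tau^x_{F^c}<\tau^x_Q\wedge T)&\le\E[\one_{\{\rho<T\}}v(X^x_\rho)]=\E[\one_{\{\rho<T\}}((\tau^x_Q-\rho)\wedge1)]\\
&\le\E[\tau^x_Q\wedge(T+1)-\tau^x_{Q_r}\wedge(T+1)].
\end{align*}
Let $F$ increase to the open set $V_{\delta,r}$, and then apply Lemma \ref{dini}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{uniform}]
(1) We may take $T\ge1$. Fix $\delta>0$. The set $O=\{v^*<\delta\}$ is open, so its hitting time $\tau_{O^c}$ is u.s.c. Let $x\in K$ and $\rho=\tau^x_{O^c}\wedge T$. Since $O$ contains $Q^c\setminus\irr$, (b) gives $\tau^x_{O^c}\le\tau^x_Q$ q.s. Since $v$ is l.s.c., we have $v\le\delta$ on $\overline O$. Therefore, by \eqref{markov},
\[
\E[|\tau^x_Q\wedge T-\rho|]\le T\,\E[\one_{\{\rho<T\}}(\tau_Q(X^x_{\rho+\cdot})\wedge1)]=T\,\E[\one_{\{\rho<T\}}v(X^x_\rho)]\le T\delta.
\]
Thus, on $\mathcal P^K$, the map $R\mapsto E_R[\tau_Q\wedge T]$ is within $T\delta$ of the u.s.c.\ map $R\mapsto E_R[\tau_{O^c}\wedge T]$. As $\delta$ is arbitrary, it is itself u.s.c., and Lemma \ref{dini} applies.

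(2) If $\irr=\emptyset$, use (1). Conversely, if the conclusion holds for all $K$, then $v_k\to v$ locally uniformly, by Lemma \ref{dini}(iii) and \eqref{sandwich}. So $v$ is continuous, and $v^*=v=0$ on $\partial Q$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
Conditions (b) and (c) are equivalent by Theorem \ref{wiener}. They imply (a) by Theorem \ref{uniform} and Lemma \ref{dini}. It remains to show that (a) fails when (b) does.

Write $X=X^x$ and $\tau=\tau^x_Q$. If (b) fails, there are $P\in\mathcal P$ and $\delta,T>0$ with $P(\tau<T,\ v^*(X_\tau)>\delta)>0$. By Lemma \ref{density}, the closed set $F=\{v\le\delta\}$ has density zero at each point of $\partial Q\cap\{v^*>\delta\}$. Apply Egorov's theorem and inner regularity to the measure $P(\tau<T,\ X_\tau\in\cdot)$. We obtain a compact set $K\subset\partial Q$ such that $A=\{\tau<T,\ X_\tau\in K\}$ has $P(A)>0$ and
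\[
\eta(r):=\sup_{z\in K}r^{-n}|F\cap U(z,4r)|\to0\quad\text{as }r=2^{-j}\to0.
\]

For small dyadic $r$, with $2r<\dist(x,K)$, define
\[
\rho_1=\inf\{t:\dist(X_t,K)\le2r\},\qquad\rho_2=\inf\{t\ge\rho_1:|X_t-X_{\rho_1}|\ge r\}.
\]
On $[\rho_1,\rho_2]$ we have $r\le\dist(X_t,K)\le3r$, so $X$ is in a fixed elliptic neighbourhood of $K$. Moreover $X$ does not meet $K$ on $[0,\rho_2]$, so $\rho_2<\tau<T$ on $A$.

For $s\in(0,1]$, Doob's inequality gives $P(\rho_1<\infty,\ \rho_2-\rho_1\le sr^2)\le Cs$. Also $U(X_{\rho_1},r)\subset U(z,4r)$ for some $z\in K$. By Theorem \ref{KS}(3) and Markov's inequality,
\[
P\big(\rho_1<\infty,\ X_t\in F\text{ for all }t\in[\rho_1,\rho_2]\big)\le Cs+Cs^{-1}\eta(r)^{1/n}.
\]
Since $s$ is arbitrary, this probability tends to $0$ with $r$. On the rest of $A$, the path visits $V_{\delta,4r}$ before $\tau\wedge T$. The capacity in Lemma \ref{visit} therefore has upper limit at least $P(A)$, and $\tau$ is not quasi-continuous.
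\end{proof}

\begin{remark}\upshape
Non-degeneracy cannot be dropped from the implication (a)$\Rightarrow$(b). Take $Q=\R^2\setminus\{0\}$ and $X^y_t=y+te_1$. Then $\tau^{-e_1}_Q$ is constant, although the exit point is irregular.
\end{remark}

We turn to geometric conditions. A set $A$ has \emph{positive upper density} at $z$ if $\limsup_{r\to0}r^{-n}|A\cap U(z,r)|>0$.

\begin{corollary}\label{geom}
Let \eqref{SDE} be non-degenerate on $\partial Q$. Suppose that each $z\in\partial Q$ satisfies one of the following:
\begin{itemize}
\item[(1)] $Q^c$ has positive upper density at $z$;
\item[(2)] $n=2$, and the connected component of $Q^c$ containing $z$ is not $\{z\}$.
\end{itemize}
Then every $\tau^x_Q$ is quasi-continuous, and $\tau_Q\wedge T\in L^1_C(\Omega_n,\mathcal P^K)$ for all compact $K$ and all $T>0$.
\end{corollary}
\begin{proof}
By Theorem \ref{uniform} and Lemma \ref{dini}, it suffices to show that $z$ is regular. In case (1) this follows from Lemma \ref{density}, because $v=0$ on $Q^c$.

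In case (2) we use the classical loop argument. For small $r$ and $y\in\oU(z,r)$, the process $Z_t=(X^y_{r^2t}-z)/r$ satisfies \eqref{bounds} in $\oU(0,2)$ under every $P$. Choose a $20$-Lipschitz path $\psi:[0,1]\to\oU(0,1)$ that starts at $Z_0$ and runs through the four segments $[-\frac12,\frac12]\times\{\pm\frac14\}$ and $\{\pm\frac14\}\times[-\frac12,\frac12]$.

Let $\delta=1/20$, $q_t=\delta^2-|Z_t-\psi_t|^2$ and $\rho=\inf\{t:q_t=0\}\wedge1$. Before $\rho$, the drift of $q_t^2$ is at least
\[-Cq_t+4\Lambda^{-1}(\delta^2-q_t)\ge-C_1q_t^2,\]
where $C_1$ depends only on $\Lambda$. Hence $\delta^4\le e^{C_1}E_P[q_\rho^2]$. So $Z$ stays within $\delta$ of $\psi$ on $[0,1]$ with probability at least $e^{-C_1}$.

On this event $Z$ remains in $U(0,2)$. Its four arcs along the segments lie in $U(0,1)$, and their union separates $0$ from the unit circle. For small $r$, the component of $z$ in $Q^c$ is not contained in $U(z,r)$, so $X^y$ meets it inside $U(z,r)$. Thus $\kappa(z,r)\ge e^{-C_1}$ for all small $r$, and Theorem \ref{wiener} applies.
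\end{proof}

Case (1) contains the exterior ball and exterior cone conditions. Case (2) contains all simply connected planar domains, including slit domains. When irregular points are present, the answer depends on the amount of uncertainty.

\begin{example}\upshape
Let $n=d\ge2$, $X^x=x+B$ and $\Theta=\{(\gamma,0):\underline\sigma^2I\le\gamma\gamma^T\le\overline\sigma^2I\}$, with $\underline\sigma>0$. Let $Q=U(0,1)\setminus\{0\}$ and $x\in Q$. Then
\[\tau^x_Q\text{ is quasi-continuous}\iff\overline\sigma^2\le(n-1)\underline\sigma^2.\]
Indeed, Brownian motion does not hit $0$, so $v>\delta$ near $0$ in $Q$, for some $\delta>0$. Hence $\irr=\{0\}$. Put $p=1-(n-1)\underline\sigma^2/\overline\sigma^2$ and $u(r)=(1-r^p)/p$, with $u(r)=-\log r$ if $p=0$. Then $2\mathcal L[u(|\cdot|)]=\overline\sigma^2u''+(n-1)\underline\sigma^2u'/r=0$ in $Q$. Since $\E[\tau^x_Q]<\infty$, \eqref{dynkin} gives, for $r<|x|$,
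\[c\big(|X^x|\text{ reaches }r\text{ before }1\big)=u(|x|)/u(r).\]
If $p\le0$, this tends to $0$ with $r$, and (b) holds. If $p>0$, it stays above $1-|x|^p$, and the conclusion of Lemma \ref{visit} fails for large $T$.
\end{example}

With a Cantor set in place of the puncture, arbitrarily small uncertainty destroys quasi-continuity, unless it is of a special form.

\begin{theorem}\label{dichotomy}
Let \eqref{SDE} be non-degenerate on $\R^n$. The following are equivalent:
\begin{itemize}
\item[(1)] $\tau^x_Q$ is quasi-continuous for every open set $Q$ and every $x\in Q$;
\item[(2)] the same holds for every bounded open set $Q$;
\item[(3)] for each $y\in\R^n$, the matrices $a_\theta(y)$, $\theta\in\Theta$, are scalar multiples of one another.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{small}, $\tau^x_{Q\cap U(x,r)}\wedge T\to\tau^x_Q\wedge T$ in norm as $r\to\infty$. So (1) and (2) are equivalent. That (2) implies (3) is proved in the Appendix.

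Assume (3), let $Q$ be bounded, and fix $\theta_0=(\gamma_0,\mu_0)\in\Theta$. Under $P\in\mathcal P$ we have $d\langle X^x\rangle_t=k_ta_{\theta_0}(X^x_t)dt$ up to $\tau^x_Q$, where $C_0^{-1}\le k_t\le C_0$ and $C_0\ge1$ does not depend on $P$. Put $k_t=1$ afterwards, $A_t=\int_0^tk_sds$, $Z_u=X^x_{A^{-1}(u)}$ and $S=C_0T$. Then
\[\tau^x_Q\wedge T-\tau^x_{Q_r}\wedge T\le C_0\big(\tau_Q(Z)\wedge S-\tau_{Q_r}(Z)\wedge S\big).\]
Up to $\tau_Q(Z)\wedge S$, the process $Z$ has diffusion matrix $a_{\theta_0}(Z)$ and a drift bounded independently of $P$. Girsanov's theorem removes this drift under an equivalent measure $\tilde P$ with $E_{\tilde P}[(dP/d\tilde P)^2]\le C$. Under $\tilde P$, the stopped process has the law of the correspondingly stopped solution of the Lipschitz equation $d\xi=\sigma(\xi)\gamma_0dW$, $\xi_0=x$. By the Cauchy--Schwarz inequality,
\[
\E[\tau^x_Q\wedge T-\tau^x_{Q_r}\wedge T]\le C\,E\big[(\tau_Q(\xi)\wedge S-\tau_{Q_r}(\xi)\wedge S)^2\big]^{1/2}\to0\quad\text{as }r\to0.
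\]
Lemma \ref{dini} gives (2).
\end{proof}

We close this section with the exit time from $\oQ$, in the non-Markovian generality of \cite{Liu}. Let $Z=Z_0+M+A$ be a continuous semimartingale in $\R^n$, with local martingale part $M$, and put $N=\tr\langle M\rangle$. Consider the following condition.
\begin{description}
\item[(S)] Almost surely on $\{\tau_Q(Z)<\tau_{\oQ}(Z)\}$, there is a random $\delta>0$ such that, on $[\tau_Q(Z),\tau_Q(Z)+\delta]$, $N$ is strictly increasing, $d\langle M\rangle\ge\delta I\,dN$ and $\delta|dA|\le dN$.
\end{description}
Condition (H) of \cite{Liu} implies (S). So does non-degeneracy on $\partial Q$ when $Z=X^x$.

\begin{proposition}\label{semi}
Suppose that $\R^n\setminus\oQ$ has positive upper density at each point of $\partial Q$. Let $\mathcal R$ and $Z$ be as in Lemma \ref{dini}; for instance, $Z$ may be any quasi-continuous process. Assume that, under each $R\in\mathcal R$, $Z$ is a semimartingale satisfying (S). Then $\tau_Q(Z)=\tau_{\oQ}(Z)$ a.s.\ under each $R$. Moreover, $\tau_Q(Z)\wedge T$ and $\tau_{\oQ}(Z)\wedge T$ belong to $L^1_C(\Omega_m,\mathcal R)$ for all $T>0$.
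\end{proposition}
\begin{proof}
{\it 1 Immediate exit.} Let $\mathcal I_\Lambda$ be the set of laws of It\^o processes that start at $0$ and satisfy \eqref{bounds}. For such a process, the conditional law of the increments after time $t$, given the past, is a.s.\ in $\mathcal I_\Lambda$; see \cite[Theorem 1.2.10]{SV}. Put $w(y)=\sup_{R\in\mathcal I_\Lambda}E_R[\tau_{\oQ}(y+\omega)\wedge1]$. If $\phi\in C_b^2(\R^n)$ and $\phi\ge w^*$, conditioning at time $t$ gives
\[w(y)\le t+\sup_{R\in\mathcal I_\Lambda}E_R[\phi(y+\omega_t)].\]
The right side is continuous in $y$, so it also bounds $w^*(y)$. If $\phi(y)=w^*(y)$, It\^o's formula and $t\to0$ give $\mathcal M\phi(y)\ge-1$. Thus $w^*\in\mathcal S(1,\R^n)$. Since $w^*=0$ on $\R^n\setminus\oQ$, Lemma \ref{density} shows that $w=0$ on $\partial Q$.

{\it 2 Time change.} Fix $R\in\mathcal R$, with the usual augmentation of the filtration. Condition on the event that $\tau_Q(Z)$ is finite and $Z_{\tau_Q(Z)}\in\partial Q$, and shift time by $\tau_Q(Z)$. We may then assume $Z_0\in\partial Q$ and $N_0=0$.

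For an integer $\Lambda\ge1$, let $\rho_\Lambda$ be the supremum of those $t\le1$ for which the three properties in (S) hold on $[0,t]$ with constant $1/\Lambda$. This is a stopping time. With an independent Brownian motion $W$, put
\[T_u=\inf\{t:N_t>u\}\wedge\rho_\Lambda,\qquad\tilde Z_u=Z_{T_u}+W_u-W_{u\wedge N_{\rho_\Lambda}}.\]
Then $\tilde Z$ is an It\^o process satisfying \eqref{bounds}. Conditioning on $Z_0$ and using Step 1, we get $\tau_{\oQ}(\tilde Z)=0$ a.s. Hence $\tau_{\oQ}(Z)=0$ a.s.\ on $\{\rho_\Lambda>0\}$. By (S), these events cover $\{\tau_{\oQ}(Z)>0\}$ up to a null set. So the two exit times agree a.s.

Finally, $\tau_{\oQ}\wedge T$ is a decreasing limit of elements of $C_b(\Omega_n)$. Thus $R\mapsto E_R[\tau_{\oQ}(Z)\wedge T]$ is u.s.c., and Lemma \ref{dini} applies.
\end{proof}

\section{Application to the Dirichlet problem}
In this section $Q$ is bounded, with no condition on its boundary. We adopt the ellipticity assumptions of \cite{LPW}: $\gamma\gamma^T$ is positive definite on $\Theta$, and $\sigma\sigma^T$ is positive definite on $\oQ$. By \cite[Lemma 4.2]{LPW},
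\begin{equation}\label{moment}
\sup_{y\in\oQ}\E[(\tau^y_Q)^2]<\infty.
\end{equation}
Let $\varphi\in C(\partial Q)$ and $f\in C(\oQ)$, both extended to elements of $C_c(\R^n)$. We look for bounded viscosity solutions $u\in C(Q)$ of
\begin{equation}\label{DP}
\begin{cases}
\mathcal Lu=f&\text{in }Q,\\
\lim_{Q\ni y\to z}u(y)=\varphi(z)&\text{for every }z\in\partial Q\setminus\irr.
\end{cases}
\end{equation}

Put $\xi_t(\omega)=\varphi(\omega_t)-\int_0^tf(\omega_s)ds$. Theorem 5.5 of \cite{LPW} states that, if an open set $D\subset Q$ satisfies the exterior ball condition, then $x\mapsto\E[\xi_{\tau_D}(X^x)]$ is the unique viscosity solution in $C(\overline D)$ of $\mathcal Lu=f$ in $D$, $u=\varphi$ on $\partial D$. This applies to $D=Q_r$. Indeed, each point of $\partial Q_r$ is at distance $r$ from some $z\in Q^c$, and $U(z,r)$ does not meet $Q_r$.

\begin{theorem}\label{pde}
The following are equivalent:
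\begin{itemize}
\item[(1)] $\tau^x_Q\in L^1_C(\Omega_d)$ for every $x\in Q$;
\item[(2)] for all $\varphi$ and $f$, problem \eqref{DP} has exactly one bounded continuous viscosity solution.
\end{itemize}
In this case the solution is
\begin{equation}\label{rep}
u(x)=\max_{P\in\mathcal P}E_P\Big[\varphi(X^x_{\tau^x_Q})-\int_0^{\tau^x_Q}f(X^x_s)ds\Big].
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{moment}, $\E[\tau^y_Q]\le v(y)+Cv(y)^{1/2}$. Together with \eqref{small}, this shows that for each regular point $z$ and each $r>0$,
\begin{equation}\label{bdry}
\E[\tau^y_Q]\to0\quad\text{and}\quad c\big(\sup_{t\le\tau^y_Q}|X^y_t-z|\ge r\big)\to0\qquad\text{as }y\to z.
\end{equation}

{\it 1 Existence under (1).} Let $K\subset Q$ be compact. Let $\rho_k$ be Borel functions on $\Omega_n$ with $\tau_{Q_{1/k}}\wedge k\le\rho_k\le\tau_Q$. Theorems \ref{main} and \ref{uniform}, Lemma \ref{dini} and \eqref{moment} give $\sup_{x\in K}\E[(\tau_Q-\rho_k)(X^x)]\to0$. The family $\mathcal P^K$ is tight, and compact sets of paths are equicontinuous on bounded intervals. Using \eqref{moment} again, we obtain
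\begin{equation}\label{conv}
\sup_{x\in K}\E[|\xi_{\rho_k}-\xi_{\tau_Q}|(X^x)]\to0.
\end{equation}

For $\rho_k=Y_{k,k}$ we have $\xi_{\rho_k}\in C_b(\Omega_n)$. Hence $\xi_{\tau_Q}(X^x)\in L^1_C(\Omega_d)$, and the maximum in \eqref{rep} is attained. For $\rho_k=\tau_{Q_{1/k}}$, \eqref{conv} shows that $u$ is the locally uniform limit of the solutions $u_k$ in $Q_{1/k}$. So $u$ is continuous and solves $\mathcal Lu=f$ in $Q$. It is bounded by \eqref{moment}, and it has the required boundary values by \eqref{bdry}.

{\it 2 Uniqueness under (1).} Let $w$ be a bounded solution. The function $g(y)=\limsup_{Q\ni y'\to y}|w-\varphi|(y')$ is bounded and u.s.c.\ on $\oQ$, and it vanishes at regular points. Choose $g_j\in C(\oQ)$ with $g_j\downarrow g$. Representing $w$ in $Q_{1/k}$ through its own boundary values, we get
\[|w(x)-u_k(x)|\le\E[g_j(X^x_{\tau^x_{Q_{1/k}}})].\]
Step 1, applied to the data $(g_j,0)$, gives $|w(x)-u(x)|\le\E[g_j(X^x_{\tau^x_Q})]$ and $g_j(X^x_{\tau^x_Q})\in L^1_C(\Omega_d)$. By Theorem \ref{main}(b), these variables decrease to $0$ q.s. Dini's theorem on $\mathcal P$ yields $w(x)=u(x)$.

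{\it 3 Non-uniqueness when (1) fails.} By Theorem \ref{main}, there are $x\in Q$, $P\in\mathcal P$ and a compact set $K\subset\irr$ with $p=P(X^x_{\tau^x_Q}\in K)>0$. Put $\varphi_j=(1-j\dist(\cdot,K))^+$. By dominated convergence under $P$, we can choose $r_j\le1/j$ such that
\[w_j(y)=\E[\varphi_j(X^y_{\tau^y_{Q_{r_j}}})]\]
satisfies $w_j(x)\ge p/2$. We have $0\le w_j\le1$ and $\mathcal Lw_j=0$ in $Q_{r_j}$. Theorem \ref{KS}(1), applied to $\pm w_j$, gives the usual interior H\"older estimate. So a subsequence converges locally uniformly to a bounded solution $w$ of $\mathcal Lw=0$ in $Q$, with $w(x)\ge p/2$.

Let $z$ be regular and $r=\frac12\dist(z,K)>0$. For $j\ge1/r$, $w_j(y)$ is at most the capacity in \eqref{bdry}. Hence $w(y)\to0$ as $y\to z$. Thus $w$ and $0$ are distinct solutions of \eqref{DP} with zero data.
\end{proof}

In particular, for the bounded sets covered by Corollary \ref{geom}, formula \eqref{rep} gives the unique viscosity solution in $C(\oQ)$ with $u=\varphi$ on all of $\partial Q$.

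\appendix
\section*{Appendix: The proof of (2)$\Rightarrow$(3) in Theorem \ref{dichotomy}}
\setcounter{section}{1}\setcounter{equation}{0}
Suppose that $a_{\theta_0}(y_0)$ and $a_{\theta_1}(y_0)$ are not proportional, so that $n\ge2$. After an affine change of coordinates, $y_0=0$, $A_0:=a_{\theta_0}(0)=I$, and $A_1:=a_{\theta_1}(0)$ is not a multiple of $I$. Write $U_r=U(0,r)$.

We construct a Cantor set that is hit under the constant control $\theta_0$, but can be avoided by switching between $\theta_0$ and $\theta_1$. Step 1 is an elementary substitute for the fundamental solutions of Armstrong, Sirakov and Smart \cite{ASS}. The use of Riesz potentials in Step 6 follows Landis \cite{Landis}.

\medskip
\begin{proof}
{\it 1 A homogeneous supersolution.} We claim that there are $\alpha>n-2$ and a smooth function $\phi>0$ on $\R^n\setminus\{0\}$, homogeneous of degree $-\alpha$, such that
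\begin{equation}\label{homog}
\min_{i=0,1}\langle A_i,D^2\phi(x)\rangle<0\quad\text{for }x\ne0.
\end{equation}
Take $\phi=e^{\alpha u}$, where $u(x)=-\log|x|+\varepsilon\psi(x/|x|)$ and $\psi$ is smooth on the unit sphere $S$. Then $\langle A_i,D^2\phi\rangle=\alpha\phi J_i$, where $J_i=\langle A_i,D^2u+\alpha Du\,Du^T\rangle$. For $\alpha=n-2$ and $x\in S$,
\[
J_0=\varepsilon\Delta_S\psi+(n-2)\varepsilon^2|\nabla_S\psi|^2,\qquad J_1=n\langle A_1x,x\rangle-\tr A_1+O(\varepsilon).
\]
We have $n\langle A_1x,x\rangle<\tr A_1$ on a closed cap around an eigenvector for the least eigenvalue of $A_1$. Choose $\psi$ with $\Delta_S\psi=-1$ outside this cap. This is possible because the right side can be completed inside the cap to a smooth function of mean zero. For small $\varepsilon>0$, we get $\min(J_0,J_1)<0$ on $S$. By compactness this persists for $\alpha$ slightly larger than $n-2$, which proves \eqref{homog}.

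{\it 2 Truncation.} Multiply $\phi$ by a constant so that $\phi>2$ on $\oU_1\setminus\{0\}$. Choose $R_0\ge10$ with $\phi<1$ outside $U_{R_0}$. Let $g$ be smooth, concave and non-decreasing, with $g(t)=t$ for $t\le1$ and $g$ constant on $[2,\infty)$. Let $0\le q\in C_c^\infty(U_{2R_0})$ equal $2R_0^2-|x|^2$ on $\oU_{R_0}$.

The function $f_0=g(\phi)+\eta q$ extends smoothly to $\R^n$. Concavity gives $\langle A_i,D^2g(\phi)\rangle\le g'(\phi)\langle A_i,D^2\phi\rangle$. On $\oU_{R_0}$ we have $\langle A_i,D^2q\rangle<0$ for both $i$, and outside this ball $g(\phi)=\phi$. We can therefore fix a small $\eta>0$, and then $\eta_0>0$, such that
\begin{equation}\label{cap}
\begin{gathered}
\min_i\langle A_i,D^2f_0\rangle<0\ \text{ on }\R^n,\\
f_0\ge1\ \text{ and }\ \max_i\langle A_i,D^2f_0\rangle\le-\eta_0\ \text{ on }\oU_1.
\end{gathered}
\end{equation}

Fix $0\le\chi\in C_c^\infty(U_1)$ with $\chi=1$ on $U_{1/2}$. For $R\ge4R_0$, put $f(x)=f_0(x)\chi(x/R)$. Then $f=f_0$ on $U_{R/2}$, and $f=\phi\,\chi(\cdot/R)$ elsewhere. By homogeneity,
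\begin{equation}\label{err}
\min_i\langle A_i,D^2f\rangle\le C_0R^{-\alpha-2}\quad\text{on }\R^n,
\end{equation}
with $C_0$ independent of $R$.

{\it 3 The Cantor set.} Since $\alpha>n-2$, we can choose $s$ with $n-2<s<n\alpha/(\alpha+2)$. For an integer $m$, put
\[\delta=\frac1{3m\sqrt n},\qquad\varrho=m^{-n/s},\qquad R=\frac\delta\varrho.\]
As $m\to\infty$, we have $R\to\infty$ and $\varrho^{-2}R^{-\alpha-2}=Cm^{\alpha+2-n\alpha/s}\to0$. Fix $m$, and with it $R$ and $f$, such that
\begin{equation}\label{choice}
R\ge4R_0,\qquad C_0\varrho^{-2}R^{-\alpha-2}\le\eta_0/2.
\end{equation}

Take $m^n$ grid points $x_j\in\oU_{1/2}$ at mutual distances at least $3\delta$, and let $S_j(x)=x_j+\varrho x$. The balls $S_j(\oU_R)=\oU(x_j,\delta)$ are disjoint and lie in $U_1$. For a word $\mathbf j=(j_1,\dots,j_k)$ of length $|\mathbf j|=k\ge0$, put $S_{\mathbf j}=S_{j_1}\circ\dots\circ S_{j_k}$. Define
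\[F_k=\bigcup_{|\mathbf j|=k}S_{\mathbf j}(\oU_R),\qquad F=\bigcap_kF_k\subset U_1.\]
The compact set $F$ has Lebesgue measure zero, because $s<n$. Let $\nu$ be the probability on $F$ that gives mass $m^{-nk}=\varrho^{ks}$ to each ball of $F_k$. These balls are at mutual distances at least $\delta\varrho^{k-1}$, so
\begin{equation}\label{frostman}
\nu(U(x,r))\le Cr^s\quad\text{for all }x\text{ and }r.
\end{equation}

{\it 4 A supersolution that blows up on the Cantor set.} Let $\Psi=\sum_{\mathbf j}f\circ S_{\mathbf j}^{-1}$, the sum running over all words, including the empty one. The sum is locally finite off $F$, so $\Psi$ is smooth and non-negative there. By \eqref{cap}, $\Psi\ge k$ on $F_k$, which is a neighbourhood of $F$.

For $\lambda>0$, put
\[\Psi_\lambda(y)=\Psi(y/\lambda),\qquad D=U_{10\lambda},\qquad Q=D\setminus\lambda F.\]
We claim that, for small $\lambda$,
\begin{equation}\label{super}
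\min_iL^{\theta_i}\Psi_\lambda\le0\quad\text{in }Q.
\end{equation}
Let $x\in U_{10}\setminus F$. Let $\mathbf j$, of length $k$, be the longest word with $x\in S_{\mathbf j}(\oU_R)$. Near $x$, only the initial segments $\mathbf j_0,\dots,\mathbf j_k$ of $\mathbf j$ contribute to $\Psi$. The coefficients are locally Lipschitz, so the contribution of $\mathbf j_l$ to $2\lambda^2L^{\theta_i}\Psi_\lambda(\lambda x)$ is at most
\[\varrho^{-2l}\big(\langle A_i,D^2f\rangle(S_{\mathbf j_l}^{-1}x)+C\lambda\big),\]
with $C$ independent of $x$, $l$ and $\lambda\le1$.

If $k=0$, the claim follows from the first line of \eqref{cap} on the compact set $\oU_{10}$. If $k\ge1$, choose $i$ according to \eqref{err} at the point $S_{\mathbf j}^{-1}x$. For $l<k$ we have $S_{\mathbf j_l}^{-1}x\in U_1$, where the second line of \eqref{cap} holds for both $i$. When $C\lambda<\eta_0$, all terms with $l<k$ are thus negative. Keeping only $l=k-1$ and $l=k$, we bound the sum by
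\[\varrho^{-2(k-1)}\big(-\eta_0+C\lambda+C_0\varrho^{-2}R^{-\alpha-2}+C\lambda\varrho^{-2}\big).\]
By \eqref{choice}, this is negative for small $\lambda$, uniformly in $k$. This proves \eqref{super}.

{\it 5 Every point of $\lambda F$ is irregular.} Let $y\in Q$ and $M>\Psi_\lambda(y)$. Put $D_M=Q\cap\{\Psi_\lambda<M\}$ and $\rho=\tau^y_{D_M}\wedge1$. The function $\Psi_\lambda$ is smooth near $\overline{D_M}$, and \eqref{super} gives $\mathcal L(-\Psi_\lambda)\ge0$ in $D_M$. By \eqref{dynkin},
\[\inf_{P\in\mathcal P}E_P[\Psi_\lambda(X^y_\rho)]\le\Psi_\lambda(y).\]
On $\{\tau^y_Q<\tau^y_D\wedge1\}$ we have $\Psi_\lambda(X^y_\rho)=M$. Letting $M\to\infty$ gives $\inf_PP(\tau^y_Q<\tau^y_D\wedge1)=0$. Therefore
\[v(y)\ge\inf_{P\in\mathcal P}E_P[\tau^y_D\wedge1].\]
By \eqref{small}, the right side is bounded away from zero for $y\in Q\cap U_{2\lambda}$. Since $F$ has empty interior, $\lambda F\subset\irr$.

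{\it 6 The set $\lambda F$ is hit.} Fix $p\in(n-2,s)$ and put $V(y)=\int|y-\lambda z|^{-p}\nu(dz)$. This function is smooth off $\lambda F$, and it is bounded by \eqref{frostman}. For $z\in F$ and $y\in Q$,
\[2L^{\theta_0}|y-\lambda z|^{-p}\ge\big(p(p+2-n)-C\lambda\big)|y-\lambda z|^{-p-2}.\]
So $L^{\theta_0}V\ge0$ in $Q$ if $\lambda$ is small.

Let $P_0\in\mathcal P$ correspond to the constant control $\theta_0$, and let $|x|=2\lambda$. Under $P_0$, the time $\tau^x_Q$ is finite, and $V(X^x)$ is a bounded local submartingale before it. If the exit point were a.s.\ in $\partial D$, we would get
\[(3\lambda)^{-p}\le V(x)\le\max_{\partial D}V\le(9\lambda)^{-p},\]
which is false. Hence $P_0(X^x_{\tau^x_Q}\in\lambda F)>0$. By Step 5 and Theorem \ref{main}, $\tau^x_Q$ is not quasi-continuous.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASS} S. N. Armstrong, B. Sirakov and C. K. Smart, Fundamental solutions of homogeneous fully nonlinear elliptic equations, Comm. Pure Appl. Math. 64 (2011).
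\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, Fully Nonlinear Elliptic Equations, Amer. Math. Soc., 1995.
\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, Potential Anal. 34 (2011).
\bibitem{HJL} M. Hu, X. Ji and G. Liu, On the strong Markov property for stochastic differential equations driven by $G$-Brownian motion, arXiv:1708.02186.
\bibitem{HWZ} M. Hu, F. Wang and G. Zheng, Quasi-continuous random variables and processes under the $G$-expectation framework, arXiv:1410.3207.
\bibitem{KS1} S. Koike and A. \'Swi\c{e}ch, Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients, J. Math. Soc. Japan 61 (2009).
\bibitem{KS2} S. Koike and A. \'Swi\c{e}ch, Local maximum principle for $L^p$-viscosity solutions of fully nonlinear elliptic PDEs with unbounded coefficients, Commun. Pure Appl. Anal. 11 (2012).
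\bibitem{Kry} N. V. Krylov, Controlled Diffusion Processes, Springer, 1980.
\bibitem{Landis} E. M. Landis, Second Order Equations of Elliptic and Parabolic Type, Amer. Math. Soc., 1998.
\bibitem{LL} K.-A. Lee and S.-C. Lee, The Wiener criterion for fully nonlinear elliptic equations, arXiv:2301.00960.
\bibitem{Liu} G. Liu, Exit times for semimartingales under nonlinear expectation, Stochastic Process. Appl. 130 (2020); arXiv:1812.00838.
\bibitem{LPW} G. Liu, S. Peng and F. Wang, On the exit times for SDEs driven by $G$-Brownian motion, arXiv:1804.05610.
\bibitem{Peng} S. Peng, Nonlinear Expectations and Stochastic Calculus under Uncertainty, Springer, 2019.
\bibitem{Pozza} M. Pozza, Representation formula for viscosity solution to a PDE problem involving Pucci's extremal operator, Nonlinear Anal. Real World Appl. (2021).
\bibitem{Song} Y. Song, Properties of hitting times for $G$-martingales and their applications, Stochastic Process. Appl. 121 (2011); arXiv:1001.4907.
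\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, Multidimensional Diffusion Processes, Springer, 1979.
\bibitem{Tru} N. S. Trudinger, Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations, Rev. Mat. Iberoamericana 4 (1988).
\end{thebibliography}
\end{document}
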